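\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, total={6.3in, 8.5in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tra}{tr}
\DeclareMathOperator{\clust}{cl}
\newcommand{\clF}{\mathcal{F}}
\newcommand{\Di}{\lozenge}
\newcommand{\vf}{\varphi}
\newcommand{\mo}{\vDash}

\title{A Short Proof of the Cluster Theorem for Finite Modal Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Shapirovsky says that the logic of a class of Kripke frames of bounded height has finite modal depth whenever the logic of its clusters does.

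We prove this in about a page, by rewriting formulas directly. The resulting bound is $dh+(t+2)(h-1)$, where $h$ is the height, and $d$ and $t$ are the modal depth and the transitivity index of the logic of clusters. Then we show that this bound is attained whenever $1\leq t\leq d$. In particular, the numerical estimate in the original statement is false in general, and ours is its correction.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the nesting of modalities in normal polymodal logics. A logic has {\em finite modal depth} if, for some $n$, it makes every formula equivalent to one with at most $n$ nested modalities. Such logics are locally tabular.

\smallskip
By results of Segerberg \cite{Seg71} and Maksimova \cite{Mak75}, the locally tabular transitive logics are those of finite height. Shehtman \cite{She16} proved that all of them have finite modal depth, and asked whether this is so for every locally tabular logic. The intuitionistic version of his question has a negative answer \cite{Alm26}; the modal one is listed as open in \cite{KKW26}.

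Without transitivity, one has to take the clusters into account. Shapirovsky and Shehtman \cite{SS16} showed that local tabularity passes from the clusters to frames of bounded height. The main result of \cite{Sha25}, Theorem 6.21, is the corresponding statement for modal depth.\footnote{All references to \cite{Sha25} are to the text of September 2025.} Let $\clF$ be a class of Kripke frames of height at most $h$ and of transitivity index $m$, and let the logic of its clusters have finite modal depth $d$. The theorem asserts that the modal depth of $\Log\clF$ is finite, and that
\begin{equation}\label{eq:old}
\md\Log\clF\;\leq\;(d+m+1)h-m-1\;=\;dh+(m+1)(h-1).
\end{equation}
The argument in \cite{Sha25}, the only earlier one known to us, introduces the modal depth of models and of frames, and relates it to that of logics through exact models. It then proves a definability lemma with Jankov--Fine formulas, and follows the stabilization of a sequence of partitions.

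Our aim is a proof that needs only the definitions. It establishes finiteness under the same hypotheses, with the estimate
\begin{equation}\label{eq:new}
\md\Log\clF\;\leq\;dh+(t+2)(h-1),
\end{equation}
where $t\leq\min\{d,m\}$ is the transitivity index of the clusters. For $t<m$, this implies \eqref{eq:old}. For $t=m$, it is larger by $h-1$, and the difference cannot be removed: {\em the inequality \eqref{eq:old} is false as stated}. For instance, there is a 12-point frame with $d=m=1$ and $h=2$ whose logic has modal depth $5$, while \eqref{eq:old} gives $4$.

We keep the plan of \cite{Sha25}: induct on the height, enlarge the upper part of a model to a definable upset, and treat the remaining clusters separately. Labelling the points of a cluster by what they see above it is the idea behind \cite{SS16}. What is new is that the upset is chosen for one formula at a time. It is the largest upset on which finitely many equivalences, supplied by the induction hypothesis, remain true. This makes all the auxiliary notions listed above unnecessary. The syntactic devices involved are standard: imposing one condition per subformula (cf.\ \cite{Kra01}), and relativizing modalities, as in the theory of subframe logics \cite{Fin85}.

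Section \ref{sec:prel} fixes the notation. Section \ref{sec:upper} contains the proof of \eqref{eq:new}, see Theorem \ref{thm:main}, and recovers the bounds for particular logics that were derived from \eqref{eq:old} in \cite{Sha25}. Section \ref{sec:lower}, which is not needed for the proof, shows that \eqref{eq:new} is sharp and refutes \eqref{eq:old}.

\section{Terminology and notation}\label{sec:prel}

For the basics of modal logic, see \cite{BRV01}. Our notation agrees with \cite{Sha25}.

\subsubsection*{\underline{Formulas}}
Formulas are built from variables by Boolean connectives and modalities $\Di$ from a finite alphabet $\Omega$. We write $\Di_\Omega\vf$ for $\bigvee_{\Di\in\Omega}\Di\vf$, and $\Di_\Omega^{\leq n}\vf$ for $\bigvee_{i\leq n}\Di_\Omega^i\vf$. The {\em depth} $\md\vf$ is the greatest number of nested modalities in $\vf$. The {\em modal depth} $\md L$ of a logic $L$ is the least $n$ such that each formula is equivalent in $L$ to a formula of depth at most $n$; it is $\omega$ if there is no such $n$. The set of formulas valid in a class $\clF$ of frames is denoted by $\Log\clF$.

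\subsubsection*{\underline{Frames}}
All frames are Kripke frames $F=(X,(R_\Di)_{\Di\in\Omega})$. A point is {\em reachable} from $a$ if a path leads to it from $a$; paths may use all the relations and may have length $0$. An {\em upset} is a set closed under reachability. Restricting a model to an upset does not change the truth of formulas at its points. The {\em transitivity index} $\tra\clF$ is the least $n$ such that, in frames from $\clF$, whatever is reachable from a point is reachable from it in at most $n$ steps; again, it is $\omega$ if there is no such $n$.

A {\em cluster} is a class of mutual reachability, and $\clust\clF$ consists of the restrictions of frames from $\clF$ to their clusters. Reachability partially orders the clusters of a frame. The {\em height} of the frame is the supremum of the sizes of finite chains in this order. The {\em level} of a point $a$ is the height of the subframe of points reachable from $a$. So in a frame of finite height,
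\begin{equation}\label{eq:level}
\text{a point reachable from $a$ lies in the cluster of $a$ or has a smaller level than $a$.}
\end{equation}

\begin{proposition}\label{prop:t}
$\tra\clust\clF\leq\tra\clF$ and $\tra\clust\clF\leq\md\Log\clust\clF$.
\end{proposition}
\begin{proof}
A path between two points of a cluster stays in this cluster, which gives the first inequality. For the second, let a shortest path from $a$ to $b$ in a cluster have length $n$. Changing the value of $p$ from $\{b\}$ to $\varnothing$ changes the truth of $\Di_\Omega^n p$ at $a$, but not the truth at $a$ of any formula of depth less than $n$. Hence $n\leq\md\Log\clust\clF$.
\end{proof}

\section{Upper bounds via rewriting}\label{sec:upper}

\subsection{The cluster theorem}

\begin{theorem}\label{thm:main}
Let $1\leq h<\omega$, and let $\clF$ be a class of Kripke frames of height at most $h$ such that $d=\md\Log\clust\clF$ is finite. Then $\Log\clF$ has finite modal depth. Namely, for $t=\tra\clust\clF$,
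$$\md\Log\clF\leq dh+(t+2)(h-1).$$
\end{theorem}

\begin{proof}
By Proposition \ref{prop:t}, $t\leq d$. Put $e_i=di+(t+2)(i-1)$. Call two formulas {\em equivalent up to level $i$} if they agree at all points of level at most $i$ in all models on frames from $\clF$. By induction on $i\geq1$, we show that every formula $\vf$ is equivalent up to level $i$ to a formula of depth at most $e_i$. The case $i=h$ is the theorem.

The cluster of a point of level $1$ is an upset, so the case $i=1$ holds by the definition of $d$. We pass from $i$ to $i+1$. Fix $\vf$, and let $\psi$ range over its subformulas. Take any model on a frame from $\clF$, and let $M$ be its restriction to the upset of points of level at most $i+1$. The formulas constructed below do not depend on $M$, and all translations commute with Boolean connectives.

\smallskip
{\em The upper part.}
For each subformula $\Di\psi$ of $\vf$, choose a formula $\widehat{\Di\psi}$ of depth at most $e_i$ that is equivalent to it up to level $i$. Put $\widehat p=p$ for variables. This defines $\widehat\psi$ for every $\psi$; it has depth at most $e_i$ and is equivalent to $\psi$ up to level $i$. Let
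$$\gamma=\bigwedge\bigl\{\widehat{\Di\psi}\leftrightarrow\Di\widehat\psi \bigm| \Di\psi\text{ is a subformula of }\vf\bigr\},
\qquad \zeta=\neg\Di_\Omega^{\leq t}\neg\gamma .$$
The depth of $\zeta$ is at most $D=e_i+t+1$.

The formula $\gamma$ is true at all points of level at most $i$. So if $\gamma$ fails at a point reachable from $a$, then by \eqref{eq:level} this point is in the cluster of $a$, and hence is at most $t$ steps away from $a$. Thus $\zeta$ is true at $a$ iff $\gamma$ is true at all points reachable from $a$. Consequently, $Z=\{a\mid M,a\mo\zeta\}$ is an upset, it contains all points of level at most $i$, and $\gamma$ is true on it. By induction on $\psi$,
\begin{equation}\label{eq:upper}
\psi\leftrightarrow\widehat\psi\ \text{ is true on $Z$.}
\end{equation}
Indeed, on $Z$ the formula $\Di\psi$ agrees with $\Di\widehat\psi$, because $Z$ is an upset, and $\Di\widehat\psi$ agrees with $\widehat{\Di\psi}$ by $\gamma$.

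\smallskip
{\em The remaining clusters.}
Take a fresh variable $q_{\Di\psi}$ for each subformula $\Di\psi$ of $\vf$, and put
$$p'=p,\qquad (\Di\psi)'=q_{\Di\psi}\vee\Di\psi'.$$
Choose $\chi$ of depth at most $d$ that is equivalent to $\vf'$ in $\Log\clust\clF$. To translate back, put
$$q_{\Di\psi}^\circ=\Di(\zeta\wedge\widehat\psi),\qquad p^\circ=p\ \text{ for all other variables},\qquad (\Di\xi)^\circ=\Di(\neg\zeta\wedge\xi^\circ).$$

Let $a\notin Z$, and let $C$ be the cluster of $a$. Since $Z$ is an upset, it is disjoint from $C$. By \eqref{eq:level}, every successor of a point of $C$ is in $C$ or in $Z$; so it is in $C$ exactly when it satisfies $\neg\zeta$. Let $N$ be the model on the cluster $C$ in which each variable $v$ is true where $v^\circ$ is true in $M$. Then for all $c\in C$, all formulas $\xi$, and all subformulas $\psi$ of $\vf$,
$$N,c\mo\xi\ \text{ iff }\ M,c\mo\xi^\circ,\qquad\qquad N,c\mo\psi'\ \text{ iff }\ M,c\mo\psi .$$
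Both equivalences follow by induction on the formula. In the first, $\neg\zeta$ selects the successors that lie in $C$. In the second, $q_{\Di\psi}$ says that $\psi$ holds at an $R_\Di$-successor in $Z$, by \eqref{eq:upper}, and $\Di\psi'$ says that $\psi$ holds at an $R_\Di$-successor in $C$. Since $\vf'$ and $\chi$ agree in $N$, it follows that $\vf$ and $\chi^\circ$ agree at $a$ in $M$.

\smallskip
Hence $\vf$ is equivalent up to level $i+1$ to
$$(\zeta\wedge\widehat\vf)\vee(\neg\zeta\wedge\chi^\circ).$$
The definition of $\xi^\circ$ gives $\md\xi^\circ\leq\md\xi+D+1$, so this formula has depth at most $d+D+1=e_{i+1}$.
\end{proof}

\subsection{Cases of the original estimate}

Call a frame {\em homogeneous} if, for each $\Di\in\Omega$, any two points of a cluster have the same $R_\Di$-successors outside this cluster. Every unimodal frame of transitivity index at most $1$ is homogeneous, since there a point sees all other points reachable from it.

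\begin{proposition}\label{prop:hom}
If, in Theorem \ref{thm:main}, the frames in $\clF$ are homogeneous and $d\geq1$, then
$$\md\Log\clF\leq dh+(t+1)(h-1).$$
\end{proposition}
\begin{proof}
We repeat the proof with $e_i=di+(t+1)(i-1)$ and a different $\chi$. Let $q$ range over the variables $q_{\Di\psi}$, and $\sigma$ over the substitutions that replace each of them with $\top$ or $\bot$. Choose $\chi_\sigma$ of depth at most $d$ that is equivalent to $\sigma(\vf')$ in $\Log\clust\clF$. Applying $\sigma$ to this equivalence, we may assume that no $q$ occurs in $\chi_\sigma$. Put
$$\chi=\bigvee_\sigma\Bigl(\chi_\sigma\wedge\bigwedge_q\bigl(q\leftrightarrow\sigma(q)\bigr)\Bigr).$$
By homogeneity, each $q$ is true everywhere or nowhere in $N$, so $\chi$ and $\vf'$ still agree in $N$. Now $\md\chi_\sigma^\circ\leq d+D$ and $\md q^\circ\leq D+1$. Hence $\md\chi^\circ\leq d+D=e_{i+1}$.
\end{proof}

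\begin{corollary}\label{cor:old}
Under the hypotheses of Theorem \ref{thm:main}, let $m=\tra\clF$. Then \eqref{eq:old} holds in each of the following cases:
\begin{enumerate}[(a)]
\item $t<m$; this includes the case $d<m$;
\item $h=1$ or $m=0$;
\item the frames in $\clF$ are homogeneous.
\end{enumerate}
\end{corollary}
\begin{proof}
Recall that $t\leq\min\{d,m\}$. Theorem \ref{thm:main} gives (a). In case (b) the height is at most $1$, so $\md\Log\clF\leq d$. Case (c) follows from Proposition \ref{prop:hom} if $d\geq1$, and from (a) or (b) if $d=0$.
\end{proof}

\begin{example}
Let $\mathrm{Grz}[h]$, $\mathrm{S4}[h]$, and $\mathrm{wK4}[h]$ be the logics of, respectively, partial orders, preorders, and unimodal frames of transitivity index at most $1$, all of height at most $h$. The logics of their clusters are the logic of a reflexive point, $\mathrm{S5}$, and the difference logic. These have modal depth $0$, $1$, and $2$; for the last value, see \cite{She16}. Corollary \ref{cor:old}(c) yields
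$$\md\mathrm{Grz}[h]\leq2h-2,\qquad \md\mathrm{S4}[h]\leq3h-2,\qquad \md\mathrm{wK4}[h]\leq4h-2 .$$
So the three bounds derived from \eqref{eq:old} in \cite{Sha25} are correct. The first is originally from \cite{She16}.
\end{example}

\section{Sharpness and counterexamples}\label{sec:lower}

\begin{theorem}\label{thm:sharp}
Let $1\leq t\leq d$ and $h\geq1$ be integers. There is a finite polymodal frame $F$ of height $h$ such that $\tra\{F\}=\tra\clust\{F\}=t$, $\md\Log\clust\{F\}=d$, and
$$\md\Log\{F\}=dh+(t+2)(h-1).$$
\end{theorem}

\begin{proof}
{\em The cluster.}
Consider a set $K$ with a map $f:K\to K$, which consists of a point $r=f(r)$ and $h+1$ disjoint branches leading to $r$:
$$\underbrace{u_j\mapsto\dots\mapsto w_j}_{d+1\text{ points}}\mapsto r\quad(1\leq j\leq h),\qquad\qquad
\underbrace{s\mapsto\dots\mapsto z}_{t\text{ points}}\mapsto r .$$
Here $s=z$ if $t=1$. We make $K$ a frame. One modality $\Di$ is interpreted by $f$. For each $y\in K$ except the points $f^n(s)$ with $0<n<t$, a modality $\Di_y$ is interpreted by the constant map with value $y$. Every point of $K$ is reachable from any other in at most $t$ steps, and exactly $t$ are needed to get from $r$ to $z$. So $K$ is a cluster of transitivity index $t$.

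All modalities are interpreted by total functions, so they commute with Boolean connectives. Hence on $K$ every formula is equivalent to a Boolean combination of variables prefixed by strings of modalities. A string of length greater than $d$ denotes a constant map, since $f^{d+1}$ is constant. Every constant map is denoted by a string $\Di_y$ or $\Di_s\Di^n$ with $n<t$, whose length is at most $d$. Thus $\md\Log\{K\}\leq d$.

\smallskip
{\em The frame.}
The domain of $F$ is $K\times\{1,\dots,h\}$. The relations $R_y$ for $\Di_y$ and $R$ for $\Di$ consist of the following pairs:
\begin{align*}
&(x,i)\,R_y\,(y,j)&&\text{for $x\in K$ and $j\leq i$;}\\
&(x,i)\,R\,(f(x),i)&&\text{for $x\in K$ and all $i$;}\\
&(z,i)\,R\,(u_j,j)\ \text{ and }\ (w_{j+1},i)\,R\,(r,j)&&\text{for $j<i$.}
\end{align*}
The clusters of $F$ are the sets $K\times\{i\}$. Each is a copy of $K$, and $(x,i)$ has level $i$. From level $i$, all points of level at most $i$ are reachable within $t$ steps. So $F$ has height $h$ and transitivity index $t$.

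Let $p$ be true exactly at the points $(w_1,i)$, and let the other variables be false everywhere. As before, put $e_j=dj+(t+2)(j-1)$. We show that $(u_j,j)$ and $(r,j)$ are distinguished by some formula, but by none of depth less than $e_j$. For $j=1$ this gives $\md\Log\{K\}\geq d$, since $K\times\{1\}$ is an upset. For $j=h$ it gives $\md\Log\{F\}\geq e_h$, and equality follows by Theorem \ref{thm:main}.

\smallskip
{\em The points are distinguishable.}
Put
$$\theta_1=\Di^dp,\qquad \eta_j=\Di_s\Di^t\theta_j,\qquad \theta_{j+1}=\eta_j\wedge\Di^{d+1}\neg\eta_j .$$
We claim that $\theta_j$ is true at $(u_j,j)$, false at every $(r,i)$, and false at all levels less than $j$. This is clear for $j=1$; assume it for some $j<h$. From level $i$, the string $\Di_s\Di^t$ leads exactly to the points $(r,l)$ with $l\leq i$ and $(u_l,l)$ with $l<i$. So $\eta_j$ is true at level $j+1$ and false at all smaller levels. The claim for $j+1$ follows, because $d+1$ steps along $R$ lead from $(u_{j+1},j+1)$ to $(r,j)$, while the only $R$-successor of $(r,i)$ is itself.

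\smallskip
{\em Smaller depth does not suffice.}
Write $a\sim_nb$ if $a$ and $b$ agree on all formulas of depth at most $n$; in particular, $\sim_{-1}$ relates all points. To obtain $a\sim_{n+1}b$, it is enough that $a$ and $b$ agree on $p$ and that, for each relation, every successor of either point is $\sim_n$-related to a successor of the other. Points of the same level have the same $R_y$-successors. So, moving back along a branch, we get
\begin{equation}\label{eq:branch}
(w_j,j)\sim_n(r,j)\quad\text{implies}\quad(u_j,j)\sim_{n+d}(r,j).
\end{equation}
By induction on $j$, we prove
\begin{equation}\label{eq:close}
(u_j,j)\sim_{e_j-1}(r,j).
\end{equation}
For $j=1$, use \eqref{eq:branch} with $n=-1$. Assume \eqref{eq:close} for some $j<h$. Let $\rho(x)$ be the length of a shortest path from $x$ to $z$ in $K$. We first check, by induction on $n$, that
\begin{equation}\label{eq:copies}
(x,j+1)\sim_n(x,j)\quad\text{whenever }0\leq n\leq e_j+\rho(x).
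\end{equation}
These two points agree on $p$; let $n>0$. If $y$ is a successor of $x$ in $K$, then $\rho(y)\geq\rho(x)-1$, and so $(y,j+1)\sim_{n-1}(y,j)$. This matches the successors that the two points have in their own clusters. Their successors of level less than $j$ coincide. Finally, each successor of $(x,j+1)$ of level $j$ is a successor of $(x,j)$ by the same relation, with one exception: the $R$-successor $(u_j,j)$ when $x=z$. In that case $n\leq e_j$, and \eqref{eq:close} matches it with $(r,j)$. This proves \eqref{eq:copies}.

Since $\rho(r)=t$, we have $(r,j+1)\sim_{e_j+t}(r,j)$. These two points are the only $R$-successors of $(w_{j+1},j+1)$, so $(w_{j+1},j+1)\sim_{e_j+t+1}(r,j+1)$. As $e_j+t+1+d=e_{j+1}-1$, \eqref{eq:branch} gives \eqref{eq:close} for $j+1$.
\end{proof}

Thus \eqref{eq:old} has a counterexample for every choice of $1\leq m\leq d$ and $h\geq2$. For all other values of $d$, $m$, $h$, it holds by Corollary \ref{cor:old}.

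\begin{remark}
For $d=t=1$ and $h=2$, the frame $F$ has 12 points. The points $(u_2,2)$ and $(r,2)$ agree on all formulas of depth at most $4$, and differ on $\Di\Di\neg\Di_z\Di\Di p$.

This model also locates the faulty step in \cite[Lemma 6.20]{Sha25}. Let $e$ be the modal depth of the upper part of a model. It is claimed there that $\sim_{e+1}$-related points of the bottom part have successors in the same classes of the upper part. However, a successor in the upper part may be matched by one in the bottom part. In our model $e=1$ and even $(w_2,2)\sim_3(r,2)$, yet only the first of these points has an $R$-successor of level $1$.
\end{remark}

Our counterexamples use several modalities, and we have not settled the following.

\begin{problem}
Is \eqref{eq:old} true for all classes of unimodal frames?
\end{problem}

By Corollary \ref{cor:old}, only the case $t=m\geq2$ remains.

\end{document}
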